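\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=29mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbf I}
\newcommand{\M}{\mathbf M}
\newcommand{\HH}{\mathcal H}
\newcommand{\FF}{\mathcal F}
\newcommand{\CAT}{\operatorname{CAT}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Lip}{Lip}

\title{A short proof of the Euclidean filling inequality\\ in CAT(0) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of OpenAI and Lytchak that integral cycles in complete CAT(0) spaces satisfy the sharp Euclidean filling inequality. The proof uses no induction on the dimension, no Sobolev spaces, no rearrangement and no solution of a Yamabe problem.
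\end{abstract}

\section{Introduction}

\subsection{Results}
Let $\I_n(Y)$ denote the integral $n$-currents of Ambrosio--Kirchheim \cite{AK00} in a complete metric space $Y$, and let $\M$ denote mass. A \emph{filling} of a cycle $A\in\I_n(Y)$ is a current $B\in\I_{n+1}(Y)$ with $\partial B=A$. We write $V(A)$ for the infimum of the masses of all fillings, $\omega_n$ for the volume of the unit ball of $\R^n$, and $s_n=(n+1)\omega_{n+1}$ for the volume of the unit $n$-sphere. This note contains a new proof of the following theorem \cite[Theorem~1.1]{Lyt26}.

\begin{theorem}\label{thm:main}
For $n\geq1$, each cycle $A\in\I_n(Y)$ in a complete $\CAT(0)$ space $Y$ has a filling $B$ with
\[
 (n+1)^{n+1}\omega_{n+1}\,\M(B)^n\leq\M(A)^{n+1}.
\]
\end{theorem}

The space need not be proper, and $A$ need not have compact support. Since minimal fillings exist, the theorem is equivalent to
\begin{equation}\label{eq:main}
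 V(A)\leq c_n\M(A)^{1+1/n},\qquad c_n=\frac1{(n+1)s_n^{1/n}}.
\end{equation}
We do not discuss the equality case, which is the subject of a separate theorem in \cite{Lyt26}.

\subsection{History}
Theorem~\ref{thm:main} was reached in the following stages.
\begin{itemize}
\item The case $n=1$ goes back to Reshetnyak \cite{Res68}, and the case $Y=\R^N$ to Almgren \cite{Alm86}.
\item Gromov \cite{Gro83} and Wenger \cite{W05} obtained \eqref{eq:main} with larger constants, in Cartan--Hadamard manifolds and in $\CAT(0)$ spaces respectively.
\item Schulze \cite{Sch20} found the sharp constant for $2$-cycles in Cartan--Hadamard manifolds.
\item OpenAI \cite{OAI26} treated compactly supported cycles in proper $\CAT(0)$ spaces, for all $n\geq2$.
\item Lytchak \cite{Lyt26} simplified that proof and removed both compactness assumptions.
\end{itemize}

For boundaries of domains in manifolds, \eqref{eq:main} is the Cartan--Hadamard conjecture. Chen--Ghomi--Wang \cite{CGW26} proved it in ambient dimensions up to nine; see their paper for the earlier work of Weil, Croke and Kleiner. Proofs in all dimensions, specific to manifolds, are given in \cite{OAI26b,ADNR26}.

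The two proofs \cite{OAI26,Lyt26} known to us for $\CAT(0)$ spaces both solve a Yamabe problem on an extremal cycle, and much of their length is spent on this. In \cite{Lyt26} it takes an induction on $n$, an almost Euclidean isoperimetric inequality on the cycle, Sobolev spaces and a Rellich theorem on currents, a P\'olya--Szeg\H o theorem, the sharp Sobolev inequality of $\R^n$, and an existence and boundedness theorem for minimizers. We use none of these. They are replaced by a decreasing sequence of Lipschitz functions (Proposition~\ref{prop:subsolution}). In addition, the long computation behind the monotonicity formula of \cite[Section~11]{Lyt26} is replaced by one use of the Cauchy--Schwarz inequality (Lemma~\ref{lem:test}). The cost is a short truncation argument at the end.

\subsection{Main steps}
Suppose that \eqref{eq:main} fails for some $n\geq2$. In Section~\ref{sec:ekeland} we find, after rescaling, an extremal cycle $A$ whose mass measure $\mu$ has total mass $m<s_n$. In Section~\ref{sec:radial} we contract $A$ towards a point $y$ and obtain a differential inequality for the functions
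\begin{equation}\label{eq:phi}
 \phi_{y,t}(x)=\frac{2t}{t^2+d(x,y)^2},\qquad y\in Y,\ t>0.
\end{equation}
The same contractions settle dimensions $1$ and $2$ in Section~\ref{sec:low}.

For $n\geq3$, the inequality says that the \emph{bubbles} $\phi_{y,t}^{(n-2)/2}$ are supersolutions for the quadratic form
\[
 Q(u)=\int\Bigl(u^2+\frac4{n(n-2)}|Du|^2\Bigr)d\mu .
\]
Let $\Lambda$ be the infimum of $Q(u)/\|u\|_p^2$, where $p=\frac{2n}{n-2}$. Constant functions give $\Lambda\leq m^{2/n}$. We reach a contradiction by proving $\Lambda\geq s_n^{2/n}$.

Our main observation is that this requires no minimizer. A \emph{subsolution} of the Euler--Lagrange equation, with a constant $\lambda$ slightly larger than $\Lambda$, is enough. To be a subsolution, a function only has to minimize among smaller functions. Hence it can be found by monotone convergence, with no compactness theorem. In Section~\ref{sec:subsolution} we construct such a function $v$ and test it against the bubbles.

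Put $f=v^{2/(n-2)}$, and consider the mean of $f(x)f(y)d(x,y)^2$ with respect to the probability measure $v^p\mu$ in both variables. In Section~\ref{sec:monotonicity} a separable differential inequality shows that a truncated version of this mean is at most $2/s_n^{2/n}$, up to a small error. In Section~\ref{sec:variance} the $\CAT(0)$ variance inequality bounds it below by almost $2/\Lambda$.

Much of this outline comes from earlier work. The use of an extremal cycle goes back to \cite{Alm86}, and its construction by Ekeland's principle is from \cite{Lyt26}. The radial deformation, the quotient defining $\Lambda$, and the plan of estimating the weighted squared distance from both sides are due to \cite{OAI26}. Our monotone quantity is a variant of the one in \cite[Section~11]{Lyt26}; differential inequalities of this kind were used by Bakry--Ledoux \cite{BL96}. Smooth versions of Corollary~\ref{cor:bubble} and of the first inequality in Lemma~\ref{lem:test} appear in \cite{ADNR26,CM26}, following \cite{OAI26b}. We include proofs of all these steps. The results we quote are listed in Section~\ref{sec:prelim}.

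\section{Notation and preliminaries}\label{sec:prelim}

From now on $Y$ is a complete $\CAT(0)$ space. We use the basic theory of \cite{AK00}. In particular, the mass measure $\|T\|$ of a current is finite and concentrated on the separable set $\spt T$. We need four further facts.

\begin{enumerate}
\item[(F1)] For $j\geq1$, every cycle $T\in\I_j(Y)$ satisfies $V(T)\leq C_j\M(T)^{1+1/j}$ with some constant $C_j$ depending only on $j$ \cite[Corollary~1.4]{W05}. It has a filling of mass $V(T)$ \cite[Theorem~1.3]{W14}.
\item[(F2)] Every cycle $T\in\I_1(Y)$ is a countable sum of cycles $T_i$ given by simple closed Lipschitz curves, with $\M(T)=\sum_i\M(T_i)$ \cite[Theorem~5.3]{BDP22}.
\item[(F3)] Let $\Phi\geq0$ be a finite lower semicontinuous function on a complete metric space, and let $x_0$ be a point. Then there is a point $x$ with $d(x,x_0)\leq\Phi(x_0)$ and $\Phi(x)\leq\Phi(x')+d(x,x')$ for all $x'$ \cite{Ek74}.
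\item[(F4)] For a finite Borel measure $\eta$ concentrated on a bounded separable subset of $Y$, there is a point $o\in Y$ with
\[
 \iint d(x,y)^2\,d\eta(x)\,d\eta(y)\geq2\eta(Y)\int d(x,o)^2\,d\eta(x).
\]
This is the integrated form of the variance inequality \cite[Proposition~4.4]{Stu03}.
\end{enumerate}

Let $T\in\I_n(Y)$ and $\mu=\|T\|$. By \cite[Theorem~4.5]{AK00}, $T$ is represented by countably many biLipschitz charts $\chi_i:E_i\to Y$ with compact domains $E_i\subset\R^n$ and disjoint images. After subdividing and reorienting, each chart carries a constant integer multiplicity $\theta_i\geq1$. At almost every point of $E_i$ the chart has a metric differential, which is a norm on $\R^n$ \cite[Theorem~2]{K94}. In a $\CAT(0)$ quadrilateral, the sum of the squared diagonals is at most the sum of the squared sides. The norm inherits this property, so it obeys the parallelogram law and is Euclidean. Therefore \cite[Theorem~9.5]{AK00} gives
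\begin{equation}\label{eq:mass}
 \mu=\sum_i\theta_i\,\HH^n\llcorner\chi_i(E_i).
\end{equation}

For a Lipschitz function $u$ on $\spt T$ and almost every $x=\chi_i(e)$, let $Du(x)\in\R^n$ be the differential of $u\circ\chi_i$ at $e$. We express it in the basis obtained by orthonormalizing the standard basis with respect to the metric differential. Then $|Du|\leq\Lip(u)$, and $D$ satisfies the product rule and the chain rule for $C^1$ functions. The area formula \cite[Corollary~8]{K94} gives
\begin{equation}\label{eq:action}
 T(b,\pi_1,\dots,\pi_n)=\int b\,\det(D\pi_1,\dots,D\pi_n)\,d\mu .
\end{equation}

\begin{lemma}\label{lem:basic}
Let $T\in\I_n(Y)$ and $\mu=\|T\|$.
\begin{enumerate}
\item[(a)] Let $F$ be a Lipschitz map from $\spt T$ to a complete metric space, and let $q$ be a bounded measurable field of nonnegative quadratic forms on $\R^n$. Suppose that for each $1$-Lipschitz function $\pi$ we have $\langle D(\pi\circ F),\cdot\rangle^2\leq q$ almost everywhere. Then $\M(F_\#T)\leq\int\sqrt{\det q}\,d\mu$.
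\item[(b)] Let $\partial T=0$ and let $u$ be Lipschitz. For almost every $t$, the current $T\llcorner\{u>t\}$ is integral and
\[
 \M\bigl(\partial(T\llcorner\{u>t\})\bigr)\leq-\frac d{dt}\int_{\{u>t\}}|Du|\,d\mu .
\]
\item[(c)] For each Borel set $E$ and $\mu$-almost every $y\in E$, we have $\liminf_{t\downarrow0}\int_E\phi_{y,t}^n\,d\mu\geq s_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $1$-Lipschitz functions $\pi_1,\dots,\pi_n$, Hadamard's inequality bounds the absolute value of the determinant of the vectors $D(\pi_i\circ F)$ by $\sqrt{\det q}$. Now use \eqref{eq:action} and the definition of mass.

(b) In the same way $\|T\llcorner du\|\leq|Du|\,\mu$. The claim follows from the slicing theorem \cite[Theorems~5.6 and~5.7]{AK00}.

(c) By \eqref{eq:mass} and \cite[Theorem~9]{K94}, the lower $n$-density of $\mu\llcorner E$ is at least $1$ at almost every $y\in E$. Put $h(\rho)=(2/(1+\rho^2))^n$. Then
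\[
 \int_E\phi_{y,t}^n\,d\mu=\int_0^\infty t^{-n}\mu\bigl(E\cap B(y,t\rho)\bigr)\,|h'(\rho)|\,d\rho .
\]
By Fatou's lemma, the lower limit is at least $\int_0^\infty\omega_n\rho^n|h'(\rho)|\,d\rho=\int_{\R^n}h(|x|)\,dx$. This equals $s_n$, by stereographic projection.
\end{proof}

\section{Ekeland's principle and the extremal cycle}\label{sec:ekeland}

\begin{proposition}\label{prop:extremal}
Suppose that Theorem~\ref{thm:main} fails in $Y$ for some $n\geq2$. After rescaling $Y$, there is a cycle $A\in\I_n(Y)$ of mass $m\in(0,s_n)$ such that all cycles $B\in\I_n(Y)$ satisfy
\begin{equation}\label{eq:extremal}
 m^{1+1/n}-\M(B)^{1+1/n}\leq(n+1)\,m^{1/n}\,V(A-B).
\end{equation}
\end{proposition}

\begin{proof}
Since minimal fillings exist, there are a cycle $T$ and a number $c>c_n$ with $V(T)>\Phi(T)$, where $\Phi=c\,\M^{1+1/n}$. Let $\mathcal Z$ be the set of integral $n$-cycles of mass at most $\M(T)$. Every cycle satisfies $|B(b,\pi_1,\dots,\pi_n)|\leq V(B)\Lip(b)\prod_i\Lip(\pi_i)$. Hence $V(B-B')$ is a metric on $\mathcal Z$, convergence in this metric implies weak convergence, and $\Phi$ is lower semicontinuous.

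For completeness of $\mathcal Z$, it suffices to consider sequences with $B_{j+1}-B_j=\partial R_j$, where the $R_j$ are integral and $\sum_j\M(R_j)<\infty$. The currents $W_j=\sum_{i\geq j}R_i$ are integer rectifiable. The weak limit $B=B_1+\partial W_1$ of the $B_j$ has mass at most $\M(T)$. So $\partial W_j=B-B_j$ has finite mass, and $W_j$ and $B$ are integral \cite[Theorem~8.6]{AK00}. Thus $B\in\mathcal Z$ and $V(B-B_j)\leq\M(W_j)\to0$.

Now (F3) gives $A\in\mathcal Z$ with $V(A-T)\leq\Phi(T)<V(T)$, so that $A\neq0$, and with
\[
 \Phi(A)-\Phi(B)\leq V(A-B)
\]
for $B\in\mathcal Z$. For the remaining cycles $B$ the left side is negative, so the inequality holds for them too. Both sides scale in the same way. Rescale so that $m=\M(A)$ satisfies $c(n+1)m^{1/n}=1$. This gives \eqref{eq:extremal}, and $m<s_n$ because $c>c_n$.
\end{proof}

We call $A$ the \emph{extremal cycle} and write $K=\spt A$ and $\mu=\|A\|$. Norms of functions refer to $\mu$, and $\Lip_+$ is the set of nonnegative Lipschitz functions on $K$. We need only the following rough regularity statement, in which the value of the constant plays no role.

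\begin{lemma}\label{lem:rough}
The set $K$ is bounded, and there is $C<\infty$ such that
\[
 \|u\|_{n/(n-1)}\leq C\int(|Du|+u)\,d\mu\qquad\text{for all }u\in\Lip_+ .
\]
\end{lemma}

\begin{proof}
Let $E$ be a Borel set for which $T=A\llcorner E$ is integral, and put $a=\mu(E)$. A minimal filling $R$ of $\partial T$ has mass $b\leq a$. The cycle $B=A-T+R$ has mass at most $m-(a-b)$, so the left side of \eqref{eq:extremal} is at least $m^{1/n}(a-b)$. With (F1) we get
\[
 a\leq b+(n+1)V(T-R)\leq C_{n-1}\M(\partial T)^{n/(n-1)}+(n+1)C_n(2a)^{1+1/n}.
\]
One of the last two terms is at least $a/2$. Hence, for some $C=C(n)$,
\begin{equation}\label{eq:rough}
 a^{1-1/n}\leq C\bigl(\M(\partial T)+a\bigr).
\end{equation}

We combine this with Lemma~\ref{lem:basic}(b) for the sets $E=\{u>t\}$, and write $a(t)=\mu(\{u>t\})$. First let $u$ be the distance from a point. Since $a(t)\to0$, we obtain $a^{1-1/n}\leq-2Ca'$ for almost all large $t$. So the nonincreasing function $a^{1/n}$ reaches zero at a finite $t$, and $K$ is bounded. For general $u\in\Lip_+$, Minkowski's inequality gives
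\[
 \|u\|_{n/(n-1)}\leq\int_0^\infty a(t)^{1-1/n}\,dt\leq C\int(|Du|+u)\,d\mu .\qedhere
\]
\end{proof}

\section{Estimates for radial deformations}\label{sec:radial}

Let $n\geq1$ and let $T\in\I_n(Y)$ be any cycle with bounded support. Fix $y\in Y$ and a Lipschitz function $g:\spt T\to[0,1]$, and put $r=d(y,\cdot)$. For $0\leq t\leq1$, let $F(t,x)$ be the point of the geodesic $[y,x]$ at distance $(1-tg(x))\,r(x)$ from $y$.

\begin{proposition}\label{prop:radial}
For $0<h\leq1$, the cycles $T_h=F(h,\cdot)_\#T$ satisfy
\begin{align}
 \M(T_h)&\leq\M(T)-h\int\bigl(ng+r\langle Dr,Dg\rangle\bigr)\,d\|T\|+O(h^2),\label{eq:first}\\
 V(T-T_h)&\leq\int_0^h\!\!\int(1-tg)^n\,rg\sqrt{1-|Dr|^2}\,d\|T\|\,dt.\label{eq:swept}
\end{align}
\end{proposition}

\begin{proof}
Write $\sigma=1-tg(x)$ and $r=r(x)$, and let $\sigma',r'$ be the corresponding values at $(t',x')$. The law of cosines in the comparison triangle of $y,x,x'$ gives
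\[
 d\bigl(F(t,x),F(t',x')\bigr)^2\leq\sigma\sigma'\bigl(d(x,x')^2-(r-r')^2\bigr)+(\sigma r-\sigma'r')^2 .
\]
So $F$ is Lipschitz. We differentiate at density points of the charts. For a $1$-Lipschitz function $\pi$, the squared derivative of $\pi\circ F$ in a direction $(\tau,\xi)\in\R\times\R^n$ is then almost everywhere at most
\[
 q(\tau,\xi)=\sigma^2\bigl(|\xi|^2-\langle Dr,\xi\rangle^2\bigr)+\bigl(\langle\sigma Dr-trDg,\xi\rangle-rg\tau\bigr)^2 .
\]
The same bound holds at each fixed time, with $\tau=0$. At $t=h$ we have, uniformly in $x$,
\[
 q(0,\xi)=|\xi|^2-2h\bigl(g|\xi|^2+r\langle Dr,\xi\rangle\langle Dg,\xi\rangle\bigr)+O(h^2)|\xi|^2 .
\]
The square root of the determinant of this form is $1-h(ng+r\langle Dr,Dg\rangle)+O(h^2)$. So Lemma~\ref{lem:basic}(a) gives \eqref{eq:first}.

The product $[0,h]\times T$ is an integral current in $\R\times Y$, and its image under $F$ has boundary $T_h-T$ \cite[Theorem~3.2]{W07}. The product has charts $\mathrm{id}\times\chi_i$ and mass measure $dt\otimes\|T\|$. Since $\tau$ occurs only in the last square in $q$, we have $\det q=\sigma^{2n}(1-|Dr|^2)\,r^2g^2$. Now Lemma~\ref{lem:basic}(a) gives \eqref{eq:swept}.
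\end{proof}

For the rest of the paper put $k=(n-2)/2$.

\begin{corollary}\label{cor:bubble}
Let $y\in Y$, $t>0$ and $\phi=\phi_{y,t}$. On the extremal cycle, every $\psi\in\Lip_+$ satisfies
\begin{equation}\label{eq:bubble}
 \int\phi^{k+2}\psi\,d\mu\leq\int\Bigl(\phi^k\psi+\frac2n\,\phi^{k-1}\langle D\phi,D\psi\rangle\Bigr)d\mu .
\end{equation}
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:radial} to $T=A$ and insert $B=T_h$ in \eqref{eq:extremal}. Dividing by $h$ and letting $h\downarrow0$ gives
\begin{equation}\label{eq:radial}
 \int\bigl(ng+r\langle Dr,Dg\rangle\bigr)\,d\mu\leq\int nrg\sqrt{1-|Dr|^2}\,d\mu .
\end{equation}
By homogeneity this holds for all $g\in\Lip_+$. Choose $g=\frac2{nt}\phi^{k+1}\psi$. From $(t^2+r^2)\phi=2t$ and $tD\phi=-\phi^2rDr$ we get
\[
 ng=\frac{t^2+r^2}{t^2}\,\phi^{k+2}\psi,\qquad
 r\langle Dr,Dg\rangle=-\frac{r^2|Dr|^2}{t^2}\,\phi^{k+2}\psi-\frac2n\,\phi^{k-1}\langle D\phi,D\psi\rangle .
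\]
With $\zeta=t^{-1}r\phi\sqrt{1-|Dr|^2}$, inequality \eqref{eq:radial} therefore reads
\[
 \int\Bigl(\phi^{k+2}\psi-\frac2n\,\phi^{k-1}\langle D\phi,D\psi\rangle\Bigr)d\mu\leq\int(2\zeta-\zeta^2)\,\phi^k\psi\,d\mu .
\]
Finally, $2\zeta-\zeta^2\leq1$.
\end{proof}

\section{Dimensions 1 and 2}\label{sec:low}

For $n=1$ we adapt the classical planar argument, as in \cite{Lax95}. Let $T$ be given by a simple closed curve $\gamma:[0,\ell]\to Y$ of unit speed, so that $\M(T)=\ell$. Apply \eqref{eq:swept} with $y=\gamma(0)$, $g=1$ and $h=1$; then $T_h=0$. As a function of arclength, $r$ vanishes at $0$ and at $\ell$. By Wirtinger's inequality,
\[
 V(T)\leq\frac12\int_0^\ell r\sqrt{1-r'^2}\leq\frac\ell{4\pi}\int_0^\ell\Bigl(\frac{\pi^2}{\ell^2}r^2+1-r'^2\Bigr)\leq\frac{\ell^2}{4\pi}.
\]
Decompose a general $1$-cycle $T$ as in (F2) and add up minimal fillings of the $T_i$. The sum converges in mass to a filling of $T$ of mass at most $\sum_i\M(T_i)^2/4\pi\leq c_1\M(T)^2$. This proves Theorem~\ref{thm:main} for $n=1$.

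Suppose that the theorem fails for $n=2$. Then \eqref{eq:bubble} with $\psi=1$ gives $\int\phi_{y,t}^2\,d\mu\leq m<s_2$ for all $y$ and $t$. This contradicts Lemma~\ref{lem:basic}(c).

\section{A subsolution and nonlinear test functions}\label{sec:subsolution}

We now suppose that the theorem fails for some $n\geq3$, and work on the extremal cycle. Put $p=n/k$, so that $p/2=1+1/k$. For Lipschitz functions on $K$ define
\[
 Q(u,w)=\int\Bigl(uw+\frac{\langle Du,Dw\rangle}{k(k+1)}\Bigr)d\mu,\qquad Q(u)=Q(u,u),\qquad
 \Lambda=\inf_{0\neq u\in\Lip_+}\frac{Q(u)}{\|u\|_p^2}.
\]
Lemma~\ref{lem:rough} for $u^{1+p/2}$ and the Cauchy--Schwarz inequality give $\|u\|_p^{1+p/2}\leq C'\|u\|_p^{p/2}Q(u)^{1/2}$. Together with the test function $u=1$, this shows
\begin{equation}\label{eq:Lambda}
 0<\Lambda\leq m^{2/n}<\Lambda_n,\qquad\text{where }\Lambda_n:=s_n^{2/n}.
\end{equation}

A \emph{bubble} is a positive multiple $U$ of one of the functions $\phi_{y,t}^k$. Since $K$ is bounded, both $U$ and $1/U$ lie in $\Lip_+$. Corollary~\ref{cor:bubble} states that
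\begin{equation}\label{eq:super}
 Q(U,\psi)\geq\int\phi_{y,t}^2\,U\psi\,d\mu\geq0\qquad\text{for all }\psi\in\Lip_+ .
\end{equation}
For $s\geq0$ set
\[
 \alpha(s)=s\,(1+s^{1/k})^{-k},\qquad\beta(s)=\int_0^s(1+\sigma^{1/k})^{-n}\,d\sigma .
\]
Both functions are $C^1$ and vanish at $0$. Since $\alpha'(s)=(1+s^{1/k})^{-n/2}$, we have $\beta'=(\alpha')^2$. The second inequality below comes from Moser's choice of test functions \cite{Mos60}, applied to the ratio $u/U$.

\begin{lemma}\label{lem:test}
For $u\in\Lip_+$, $y\in Y$, $t>0$ and every bubble $U$,
\[
 \int\phi_{y,t}^2\,u^2\,d\mu\leq Q(u),\qquad\qquad Q\bigl(U\alpha(u/U)\bigr)\leq Q\bigl(u,U\beta(u/U)\bigr).
\]
\end{lemma}

\begin{proof}
For Lipschitz functions $g$ and $h$, the product rule gives
\begin{equation}\label{eq:ground}
 Q(Ug,Uh)=Q(U,Ugh)+\frac1{k(k+1)}\int U^2\langle Dg,Dh\rangle\,d\mu .
\end{equation}
Put $w=u/U$. Taking $U=\phi_{y,t}^k$ and $g=h=w$, and using \eqref{eq:super}, we get the first inequality.

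For the second, apply \eqref{eq:ground} to the pairs $(w,\beta(w))$ and $(\alpha(w),\alpha(w))$. The gradient terms agree because $\beta'=(\alpha')^2$. Hence
\[
 Q\bigl(u,U\beta(w)\bigr)-Q\bigl(U\alpha(w)\bigr)=Q\bigl(U,\,U\cdot(w\beta(w)-\alpha(w)^2)\bigr).
\]
By Cauchy--Schwarz, $\alpha(s)^2=(\int_0^s\alpha')^2\leq s\beta(s)$. So the right side is nonnegative by \eqref{eq:super}.
\end{proof}

The next proposition replaces the solution of the Yamabe problem. The sequence in its proof is chosen as in the ordering principle of Brezis--Browder \cite{BB76}. No derivative of $v$ occurs in the conclusion, so we need no regularity of $v$.

\begin{proposition}\label{prop:subsolution}
For each $\lambda>\Lambda$ there is a bounded Borel function $v\geq0$ on $K$ with $\|v\|_p=1$ such that
\begin{align}
 \int\phi_{y,t}^2\,v^2\,d\mu&\leq\lambda&&\text{for all }y\in Y,\ t>0,\label{eq:hardy}\\
 \Lambda\,\|U\alpha(v/U)\|_p^2&\leq\lambda\int v^{p-1}\,U\beta(v/U)\,d\mu&&\text{for all bubbles }U.\label{eq:key}
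\end{align}
\end{proposition}

\begin{proof}
Put $\FF(u)=Q(u)-\lambda\|u\|_p^2$. Since $\lambda>\Lambda$, there is $v_0\in\Lip_+$ with $\FF(v_0)=-2$. Given $v_{j-1}$, the functional $\FF$ is bounded below on $\{u\in\Lip_+:u\leq v_{j-1}\}$. Choose $v_j$ in this set with $\FF(v_j)$ within $2^{-j}$ of the infimum. Then $\FF(v_j)\leq\FF(v_{j-1})+2^{-j}$, so $\FF(v_j)\leq-1$ and $\lambda\|v_j\|_p^2\geq1$ for all $j$. Hence the $v_j$ decrease to a bounded function $v$ with $\|v\|_p>0$.

Multiply all these functions by one constant so that $\|v\|_p=1$. For some $\varepsilon_j\to0$ we then have
\begin{equation}\label{eq:sequence}
 Q(v_j)\leq\lambda\|v_j\|_p^2\to\lambda,\qquad
 \FF(v_j)\leq\FF(u)+\varepsilon_j\quad\text{for }u\in\Lip_+,\ u\leq v_j .
\end{equation}
The first inequality of Lemma~\ref{lem:test} now gives \eqref{eq:hardy}.

Fix a bubble $U$, and put $\psi_j=U\beta(v_j/U)$ and $\psi=U\beta(v/U)$. Since $0\leq\beta'\leq1$,
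\[
 0\leq\psi_j\leq v_j,\qquad|D\psi_j|\leq|Dv_j|+\frac{v_0}U\,|DU| .
\]
Thus $Q(\psi_j)\leq L$ for some $L$ independent of $j$. For $0<h<1$ we may take $u=v_j-h\psi_j$ in \eqref{eq:sequence}, and obtain
\[
 2h\,Q(v_j,\psi_j)\leq\lambda\bigl(\|v_j\|_p^2-\|v_j-h\psi_j\|_p^2\bigr)+Lh^2+\varepsilon_j .
\]
By Lemma~\ref{lem:test} and the definition of $\Lambda$, we have $Q(v_j,\psi_j)\geq\Lambda\|U\alpha(v_j/U)\|_p^2$. Dominated convergence yields
\[
 2h\,\Lambda\,\|U\alpha(v/U)\|_p^2\leq\lambda\bigl(\|v\|_p^2-\|v-h\psi\|_p^2\bigr)+Lh^2 .
\]
Divide by $2h$ and let $h\downarrow0$. The right side tends to $\lambda\int v^{p-1}\psi\,d\mu$, which proves \eqref{eq:key}.
\end{proof}

\section{Monotonicity and concentration}\label{sec:monotonicity}

Given $\lambda>\Lambda$, take $v$ from Proposition~\ref{prop:subsolution} and define
\[
 f=v^{1/k},\qquad\nu=v^p\mu=f^n\mu,\qquad z(x,y)=f(x)f(y)\,d(x,y)^2,\qquad\kappa=(\lambda/\Lambda)^{p/2}>1 .
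\]
Note that $\nu$ is a probability measure.

\begin{proposition}\label{prop:upper}
For $\nu$-almost every $y\in K$ and every $a>0$,
\begin{equation}\label{eq:upper}
 \int\frac{z(x,y)}{1+na\,z(x,y)}\,d\nu(x)\leq\frac{2\kappa}{\Lambda_n}+\frac{\kappa-1}{2a}.
\end{equation}
\end{proposition}

\begin{proof}
For $\nu$-almost every $y$, we have $f(y)>0$ and the conclusion of Lemma~\ref{lem:basic}(c) holds at $y$ for all sets $\{f>b\}$ with rational $b\in(0,f(y))$. Fix such a point, write $z=z(\cdot,y)$, and put
\[
 P(\tau)=\int(1+\tau^{1/k}z)^{-n}\,d\nu,\qquad N(\tau)=\int_0^\tau P(\sigma)\,d\sigma .
\]
Throughout the proof, $a$ and $\tau$ are related by $\tau=a^k$.

\emph{Monotonicity.} Apply \eqref{eq:key} to the bubble $U=\bigl(af(y)(t^2+d(y,\cdot)^2)\bigr)^{-k}$. As $t\downarrow0$ we have $(v/U)^{1/k}\to az$. Hence, with all functions bounded by $v$,
\[
 U\alpha(v/U)\to v\,(1+az)^{-k},\qquad U\beta(v/U)\to v\int_0^1(1+\sigma^{1/k}az)^{-n}\,d\sigma .
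\]
In the limit, \eqref{eq:key} becomes $\Lambda P(\tau)^{2/p}\leq\lambda N(\tau)/\tau$, that is,
\begin{equation}\label{eq:ode}
 N'(\tau)=P(\tau)\leq\kappa\,\bigl(N(\tau)/\tau\bigr)^{1+1/k}.
\end{equation}
Equivalently, the function $N(\tau)^{-1/k}-\kappa\,\tau^{-1/k}$ is nondecreasing.

\emph{Concentration.} Let $b\in(0,f(y))$ be rational and put $t=(abf(y))^{-1/2}$. The first integrand below is increasing in $f(x)$, so
\[
 \tau^{1+1/k}P(\tau)=\int\Bigl(\frac{\sqrt a\,f(x)}{1+af(x)f(y)d(x,y)^2}\Bigr)^nd\mu(x)
 \geq\Bigl(\frac b{4f(y)}\Bigr)^{n/2}\int_{\{f>b\}}\phi_{y,t}^n\,d\mu .
\]
Let $\tau\to\infty$ and then $b\uparrow f(y)$. By \eqref{eq:ode} and the choice of $y$, we get $\lim_{\tau\to\infty}\kappa N(\tau)^{1+1/k}\geq2^{-n}s_n$. Raising this to the power $-2/n$ gives
\[
 \lim_{\tau\to\infty}N(\tau)^{-1/k}\leq4\kappa^{2/n}/\Lambda_n\leq4\kappa/\Lambda_n .
\]

\emph{Conclusion.} By monotonicity, $N(\tau)^{-1/k}\leq\kappa/a+4\kappa/\Lambda_n$ for every $\tau>0$. Thus $N(\tau)/\tau\geq X^{-k}\geq1-k(X-1)$, where $X=\kappa+4\kappa a/\Lambda_n$. On the other hand, $1-(1+s)^{-n}\geq ns/(1+ns)$ for $s\geq0$, and $\int_0^1n\sigma^{1/k}\,d\sigma=2k$. Therefore
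\[
 k(X-1)\geq1-\frac{N(\tau)}\tau=\int\!\!\int_0^1\bigl(1-(1+\sigma^{1/k}az)^{-n}\bigr)\,d\sigma\,d\nu\geq\int\frac{2kaz}{1+naz}\,d\nu .
\]
Division by $2ka$ gives \eqref{eq:upper}.
\end{proof}

\section{A variance estimate and completion of the proof}\label{sec:variance}

We keep the notation of Section~\ref{sec:monotonicity}. Since \eqref{eq:upper} controls only a truncation of $z$, we prove the opposite bound on arbitrary subsets of $K$.

\begin{lemma}\label{lem:lower}
Every Borel set $E\subset K$ satisfies
\[
 \int_E\int_Ez\,d\nu\,d\nu\geq\frac{2\,\nu(E)^3}\lambda .
\]
\end{lemma}

\begin{proof}
Take the point $o$ given by (F4) for the measure $\eta=f\,\nu\llcorner E$, and put $I=\int d(x,o)^2\,d\eta(x)$. The double integral is at least $2\eta(K)I$. Let $\phi=\phi_{o,t}$. Inequality \eqref{eq:hardy} says that $\int(\phi/f)^2\,d\nu\leq\lambda$. So H\"older's inequality gives
\[
 \nu(E)^3\leq\int\Bigl(\frac\phi f\Bigr)^2d\nu\cdot\Bigl(\int_E\frac f\phi\,d\nu\Bigr)^2\leq\lambda\Bigl(\frac{t^2\eta(K)+I}{2t}\Bigr)^2 .
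\]
The infimum of the right side over $t>0$ is $\lambda\,\eta(K)I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for $n\geq3$]
Fix $\delta\in(0,1)$, and put $a=\delta^2$ and $M=2/\Lambda_n+\delta$. Since $\Lambda>0$, we can choose $\lambda\in(\Lambda,\Lambda+\delta)$ so that the right side of \eqref{eq:upper} is at most $M$. Thus
\begin{equation}\label{eq:truncated}
 \int\frac{z(x,y)}{1+n\delta^2z(x,y)}\,d\nu(x)\leq M\qquad\text{for $\nu$-almost every }y .
\end{equation}

Let $b$ be the least number with $\nu(\{f>b\})\leq\delta$. Then $\nu(\{f\geq b\})\geq\delta$, so some point $y_0$ with $f(y_0)\geq b$ satisfies \eqref{eq:truncated}. Put
\[
 E=\{x\in K:\ f(x)\leq f(y_0),\ z(x,y_0)\leq1/\delta\}.
\]
Markov's inequality, applied to \eqref{eq:truncated} at $y_0$, gives $\nu(E)\geq1-\delta-\delta(1+n\delta)M$. For $x,y\in E$ the triangle inequality gives
\[
 z(x,y)\leq2f(x)f(y)\bigl(d(x,y_0)^2+d(y,y_0)^2\bigr)\leq2z(x,y_0)+2z(y,y_0)\leq4/\delta .
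\]
So on $E\times E$ the denominator in \eqref{eq:truncated} is at most $1+4n\delta$. With Lemma~\ref{lem:lower} we conclude that
\[
 \frac{2\,\nu(E)^3}{\Lambda+\delta}\leq\int_E\int_Ez\,d\nu\,d\nu\leq(1+4n\delta)\Bigl(\frac2{\Lambda_n}+\delta\Bigr).
\]
As $\delta\downarrow0$, the lower bound for $\nu(E)$ tends to $1$, and we obtain $\Lambda\geq\Lambda_n$. This contradicts \eqref{eq:Lambda}.
\end{proof}

\end{document}
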